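\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\cond}[1]{\parbox{0.86\linewidth}{#1}}
\DeclareMathOperator{\lt}{length}
\DeclareMathOperator{\soc}{socle}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The sharp bound for minimal faithful modules]
{The sharp bound for minimal faithful modules over Artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a faithful module minimal if its proper submodules and proper factor modules are all unfaithful. For such a module $M$ over a split finite-dimensional algebra $R$ over an infinite field, G.\,M.\,Bergman proved that
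$\lt(M/J(R)M)+\lt(\soc(M))\leq\lt(\soc(R))+\chi(G)$,
where $G$ is a bipartite graph attached to the bimodule $\soc(R)$.

We show that this inequality holds over every left Artinian ring once an explicit integer $\kappa(G)\geq 0$ is added on the right. This integer depends only on $G$ and on the cardinalities of the division rings at its vertices, and the resulting bound is attained for every $G$.

The correction is zero whenever each vertex has degree smaller than the cardinality of its division ring. So Bergman's inequality holds unchanged for all left Artinian rings with no finite simple modules, and for all left Artinian local rings. This answers his question on noncentral socles; we also answer his companion question on bimodules over division rings.

A last section treats the multiplicities of the individual simple modules in $M/J(R)M$ and $\soc(M)$. For split algebras satisfying the degree condition, we determine exactly which multiplicities occur.
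\end{abstract}

\maketitle

\section{Background and overview}\label{S.background}

Let $R$ be a nonzero left Artinian ring, with Jacobson radical $J=J(R)$. We write $\soc(R)$ for the sum of its minimal two-sided ideals, and always measure the length of $\soc(R)$ as a bimodule. A left $R$-module $M$ will be called \emph{minimal faithful} if it is faithful, while its proper submodules and proper factor modules are not. We want to know how large $M/JM$ and $\soc(M)$ can be for such an $M$.

For $R$ commutative and local, Gulliksen \cite[Lemma~2]{TG} bounded the length of each of these by $\lt(\soc(R))$. Bergman \cite{GB} found that one can bound the sum of the two lengths, by an inequality of the form
\begin{equation}\label{d.Bergman}
\lt(M/JM)+\lt(\soc(M))\ \leq\ \lt(\soc(R))+\chi(G).
\end{equation}
Here $G$ is a bipartite graph with an edge for each pair $(f,e)$ of minimal central idempotents of $R/J$ such that $f\soc(R)\,e\neq0$, and $\chi(G)$ is its number of vertices less its number of edges.

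He proved \eqref{d.Bergman} in two situations. In the first \cite[Theorem~3]{GB}, $R$ is local with central socle. Then $\chi(G)=1$, and the underlying linear algebra is handled over all fields by an argument of de~Seguins Pazzis \cite{dSP}. In the second, his main result \cite[Theorem~11]{GB}, $R$ is left finite-dimensional over an infinite subfield $k$ which centralizes $\soc(R)$ and is central modulo $J$, and $R/J$ is a product of full matrix algebras over $k$. He showed that \eqref{d.Bergman} can fail over finite fields, and left open whether the remaining hypotheses are needed, even for local rings \cite[Questions~13 and~14]{GB}. We know of no later improvement of these theorems. (Numbered references to \cite{GB} follow its arXiv version.)

We shall remove all of these hypotheses, and determine exactly how far \eqref{d.Bergman} can fail. Local rings are treated in \S\ref{S.local}. In \S\S\ref{S.prelim}--\ref{S.main} we prove, for arbitrary left Artinian $R$, that \eqref{d.Bergman} holds after a term $\kappa(G)$ is added on the right (Theorem~\ref{T.main}). This term is a sum of logarithmic contributions from the vertices, plus the size of a largest family of disjoint subtrees of a certain kind. It is zero unless some vertex has degree at least the cardinality of the corresponding division ring. In \S\ref{S.examples} we show that for no graph can $\kappa(G)$ be lowered (Theorem~\ref{T.sharp}). Individual multiplicities are taken up in \S\ref{S.mult}.

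The framework is that of \cite{GB}. The passage to the action of $\soc(R)$ by maps $M/JM\to\soc(M)$ goes back to Gulliksen; the graph, the use of coverings of projective spaces, and the chains in Lemma~\ref{L.rank} are Bergman's. His proof needs maps which have both a large kernel and a small image, and it is to secure these that he restricts $R/J$. The new step here, Lemma~\ref{L.filter}, makes such maps unnecessary, and is precise enough to give the exact answer over finite fields.

\section{Faithful modules over arbitrary local Artin rings}\label{S.local}

We begin with the linear algebra, set up in the generality that later sections will require. Our standing assumption is that
\begin{equation}\label{d.setup}
\cond{$S$ and $T$ are semisimple Artinian rings, ${}_SB$ and ${}_TC$ are left modules, and $A$ is a nonzero $(T,S)$-subbimodule of finite length of $\Hom_{\mathbb Z}(B,C)$.}
\end{equation}
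The bimodule structure is given by $(tas)(b)=t\,a(sb)$. The members of $A$ are only assumed to be additive maps. Nevertheless, for submodules $X\subseteq B$ and $Y\subseteq C$, the sets
\[
\ann(X)=\{a\in A\mid aX=0\},\qquad (Y:B)=\{a\in A\mid aB\subseteq Y\}
\]
are subbimodules of $A$.

Let $P^*(B)$ be the set of maximal submodules of $B$, and $P(C)$ the set of simple submodules of $C$. The \emph{rank} of a subset of $P^*(B)$ will mean the length of $B$ modulo the intersection of its members, and the rank of a subset of $P(C)$ the length of the sum of its members. As $B$ and $C$ are semisimple, the full sets have ranks $\lt(B)$ and $\lt(C)$. Put
\[
Z^*(A)=\{H\in P^*(B)\mid \ann(H)\neq0\},\qquad
Z(A)=\{L\in P(C)\mid (L:B)\neq0\}.
\]
Minimality of a faithful module will translate into the condition
\begin{equation}\label{d.min}
Z^*(A)=P^*(B)\qquad\text{and}\qquad Z(A)=P(C).
\end{equation}
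We do not assume \eqref{d.min} in the next three results, which will also be applied to direct summands of $A$.

\begin{lemma}[cf.\ the proof of {\cite[Proposition~10]{GB}}]\label{L.rank}
In the situation \eqref{d.setup}, both $Z^*(A)$ and $Z(A)$ have rank at most $\lt(A)$. In particular, \eqref{d.min} implies that $B$ and $C$ have finite length.
\end{lemma}

\begin{proof}
If $\rk Z^*(A)\geq h$, we can choose $H_1,\dots,H_h\in Z^*(A)$ so that the submodules $B_0=B$ and $B_i=H_1\cap\dots\cap H_i$ decrease strictly. Then $H_i+B_{i-1}=B$. So a nonzero element of $\ann(H_i)$ kills $B_i$ but not $B_{i-1}$, and we have
\begin{equation}\label{d.chainB}
0=\ann(B_0)\subsetneq\ann(B_1)\subsetneq\dots\subsetneq\ann(B_h).
\end{equation}

If $\rk Z(A)\geq h$, choose $L_1,\dots,L_h\in Z(A)$ so that the submodules $C_0=0$ and $C_i=L_1+\dots+L_i$ increase strictly. Then $L_i\cap C_{i-1}=0$. So a nonzero element of $(L_i:B)$ has image in $C_i$ but not in $C_{i-1}$, and we have
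\begin{equation}\label{d.chainC}
0=(C_0:B)\subsetneq(C_1:B)\subsetneq\dots\subsetneq(C_h:B).
\end{equation}
In either case $h\leq\lt(A)$.
\end{proof}

The idea now is to use the chain coming from one side to cut $A$ into pieces, and to apply the lemma to each piece on the other side. (Case~1 of de~Seguins Pazzis's argument, as given in \cite[proof of Proposition~1]{GB}, can be viewed as making a single such cut.)

\begin{lemma}\label{L.filter}
In the situation \eqref{d.setup}, let $h$ be a positive integer such that $h=1$ or $h\leq\rk Z^*(A)$. Then there are positive integers $\ell_1,\dots,\ell_h$ with sum $\lt(A)$ such that $Z(A)$ is a union of $h$ sets, the $i$-th of rank at most $\ell_i$.

The same holds with $Z(A)$ and $Z^*(A)$ interchanged.
\end{lemma}

\begin{proof}
For $h=1$ this is Lemma~\ref{L.rank}. Otherwise form the chain \eqref{d.chainB}, and then redefine $B_h$ to be $0$. The chain remains strict, and now ends with $A$. Restriction of maps to $B_{i-1}$ is a bimodule homomorphism
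\[
\ann(B_i)\longrightarrow\Hom_{\mathbb Z}(B_{i-1},C)
\]
with kernel $\ann(B_{i-1})$. Call its image $X_i$, and let $\ell_i=\lt(X_i)$. These lengths are positive and sum to $\lt(A)$. By Lemma~\ref{L.rank}, the set $Z(X_i)\subseteq P(C)$ has rank at most $\ell_i$.

Given $L\in Z(A)$, take a nonzero $a\in A$ with $aB\subseteq L$, and take the least $i$ with $aB_i=0$. Then $i\geq1$, and the restriction of $a$ to $B_{i-1}$ is a nonzero member of $X_i$ with image in $L$. Hence $Z(A)$ is the union of the sets $Z(A)\cap Z(X_i)$.

For the last assertion, use \eqref{d.chainC}, with $C_h$ redefined to be $C$. Let $X_i$ be the image of $(C_i:B)$ in $\Hom_{\mathbb Z}(B,C/C_{i-1})$, so that $X_i\cong(C_i:B)/(C_{i-1}:B)$. If a nonzero $a\in A$ kills $H\in P^*(B)$, and $i$ is least with $aB\subseteq C_i$, then $a$ induces a nonzero member of $X_i$ which kills $H$. So the sets $Z^*(X_i)$ cover $Z^*(A)$, and Lemma~\ref{L.rank} again bounds their ranks.
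\end{proof}

Suppose now that $T$ is simple, say a matrix ring over a division ring $D$, and that $C$ has finite length $d\geq1$. By Morita equivalence, the submodule lattice of $C$ is that of the vector space $D^d$. We shall therefore call $P(C)$ a \emph{projective space of rank $d$ and order $q$}, where $q=\card(D)$, all infinite cardinals being written $\infty$. Passing to the dual vector space, we see that $P^*(B)$ is likewise a projective space when $S$ is simple and $B$ has finite positive length. For finite $q$ put
\[
[j]_q=1+q+\dots+q^{j-1},\qquad [0]_q=0.
\]
We shall use two standard facts about a projective space $P$ of rank $d$ and order $q$ (for the second, see \cite[Lemma~7]{GB}).
\begin{equation}\label{d.finite}
\cond{If $q$ is finite, then $P$ has $[d]_q$ points, and a subset of rank $\leq j$ has at most $[j]_q$ points.}
\end{equation}
\begin{equation}\label{d.infinite}
\cond{If $q=\infty$, then $P$ is not a finite union of subsets of rank $<d$.}
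\end{equation}

\begin{proposition}\label{P.key}
In the situation \eqref{d.setup}, suppose $S$ and $T$ are simple and $B$ and $C$ have finite length. Let $q_S$ and $q_T$ be the orders of $P^*(B)$ and $P(C)$. Let $m,n\geq0$ be integers such that
\begin{equation}\label{d.mn}
\cond{$m=0$ or $\rk Z^*(A)>m$; \ and \ $n=0$ or $\rk Z(A)>n$.}
\end{equation}
If $\lt(A)\leq m+n$, then $m,n\geq1$, and the following hold.

\textup{(i)} $Z(A)$ is a union of $m+1$ sets of rank $\leq n$. If $q_T$ is finite, then $\card Z(A)\leq[n]_{q_T}+m$.

\textup{(ii)} $Z^*(A)$ is a union of $n+1$ sets of rank $\leq m$. If $q_S$ is finite, then $\card Z^*(A)\leq[m]_{q_S}+n$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L.filter} with $h=m+1$. We get $m+1$ positive integers $\ell_i$ with sum at most $m+n$. Hence $n\geq1$ and every $\ell_i$ is $\leq n$, which gives the first part of (i).

Suppose $q=q_T$ is finite. For $x,y\geq1$ we have
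\[
[x+y-1]_q-[x]_q\ =\ q^{x-1}([y]_q-1)\ \geq\ [y]_q-1,
\]
that is, $[x]_q+[y]_q\leq[x+y-1]_q+1$. Using \eqref{d.finite}, and then this inequality $m$ times, we get
\[
\card Z(A)\ \leq\ \sum_i\,[\ell_i]_q\ \leq\ [\lt(A)-m]_q+m\ \leq\ [n]_q+m.
\]
The same argument, starting from the last assertion of Lemma~\ref{L.filter} with $h=n+1$, gives $m\geq1$ and (ii).
\end{proof}

The case of the next result in which $S$ and $T$ are division rings is a positive answer to \cite[Question~14]{GB}.

\begin{corollary}\label{C.simple}
If \eqref{d.setup} and \eqref{d.min} hold, and $S$ and $T$ are simple, then
\[
\lt(B)+\lt(C)\ \leq\ \lt(A)+1.
\]
\end{corollary}

\begin{proof}
The modules $B$ and $C$ are nonzero, and have finite length by Lemma~\ref{L.rank}. The integers $m=\lt(B)-1$ and $n=\lt(C)-1$ satisfy \eqref{d.mn}. If the conclusion fails, then $\lt(A)\leq m+n$. Since $Z(A)=P(C)$, Proposition~\ref{P.key}(i), together with \eqref{d.infinite} and \eqref{d.finite}, shows that $q_T$ is finite and $[n+1]_{q_T}\leq[n]_{q_T}+m$. Thus $m\geq q_T^n>n$. In the same way (ii) gives $n>m$, a contradiction.
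\end{proof}

To return to rings we use the translation made in \cite{TG} and \cite{GB}. We include the proof, since we shall need both directions.

\begin{lemma}\label{L.translate}
Let $M$ be a faithful left module over a nonzero left Artinian ring $R$. Then the action of $R$ on $M$ makes
\[
S=T=R/J,\qquad A=\soc(R),\qquad B=M/JM,\qquad C=\soc(M)
\]
a system as in \eqref{d.setup}. It satisfies \eqref{d.min} if and only if $M$ is minimal faithful.
\end{lemma}

\begin{proof}
By the descending chain condition, every nonzero ideal contains a minimal one, and the semisimple bimodule $A$ is nonzero and of finite length. In particular, an $R$-module is unfaithful if and only if a nonzero element of $A$ kills it.

If $I$ is a minimal ideal, the ideals $JI$ and $IJ$ are properly contained in $I$ because $J$ is nilpotent, so they are zero. Hence $A$ is a bimodule over $R/J$, kills $JM$, and carries $M$ into $\{x\in M\mid Jx=0\}=C$. The resulting bimodule map $A\to\Hom_{\mathbb Z}(B,C)$ is injective since $M$ is faithful.

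Since $J$ is nilpotent and $R/J$ is semisimple, each proper submodule of $M$ lies in the inverse image of some $H\in P^*(B)$, and each nonzero submodule contains some $L\in P(C)$. That inverse image is unfaithful exactly when $H\in Z^*(A)$, and $M/L$ is unfaithful exactly when $L\in Z(A)$. The last assertion follows.
\end{proof}

Combining this with Corollary~\ref{C.simple}, we get a positive answer to \cite[Question~13]{GB}.

\begin{theorem}\label{T.local}
Every minimal faithful module $M$ over a left Artinian local ring $R$ satisfies
$\lt(M/JM)+\lt(\soc(M))\leq\lt(\soc(R))+1$.\qed
\end{theorem}

The bimodule length on the right is at most the dimension of $\soc(R)$ over $R/J$ on either side, and can be smaller.

\section{The nonlocal case -- graphs and weights}\label{S.prelim}

When $S$ and $T$ are not simple, we have a projective space for each of their simple factors, and several summands of $A$ may share the work of covering it. We record this with Bergman's graph, generalized to allow multiple edges.

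\begin{definition}\label{D.graph}
In the situation \eqref{d.setup}, a \emph{splitting} of $A$ is a decomposition $A=\bigoplus_\eps A_\eps$ into nonzero subbimodules, no two of which have isomorphic simple subbimodules, such that each $A_\eps$ lies in $fAe$ for some minimal central idempotents $f\in T$ and $e\in S$.

The \emph{graph} $G$ of the splitting has a left vertex for each minimal central idempotent $f\in T$ with $fA\neq0$, a right vertex for each minimal central idempotent $e\in S$ with $Ae\neq0$, and an edge $\eps$ joining $f$ to $e$ for each summand $A_\eps\subseteq fAe$. Left and right vertices are regarded as distinct even when $S=T$.

For each vertex $v$, the corresponding simple factor of $T$ or $S$ is a matrix ring over a division ring $D_v$. We put $q_v=\card(D_v)$, and regard these numbers as part of the structure of $G$.
\end{definition}

The nonzero summands $fAe$ always form a splitting. Its graph is the one in \eqref{d.Bergman}, and we call it \emph{Bergman's graph}. The reader may keep to this case on a first reading; finer splittings are discussed in \S\ref{SS.finer}. We write $V(G)$ and $E(G)$ for the sets of vertices and edges, and $\deg(v)\geq1$ for the number of edges at $v$.

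For a right vertex $e$, a left vertex $f$, and an edge $\eps$, put
\begin{gather*}
d_e=\lt(eB),\qquad d_f=\lt(fC),\qquad \ell_\eps=\lt(A_\eps),\\
P_e=P^*(eB),\qquad P_f=P(fC).
\end{gather*}
If $\eps$ joins $f$ to $e$, we may view $A_\eps$ as an $(fT,eS)$-subbimodule of $\Hom_{\mathbb Z}(eB,fC)$. It thus determines sets
\[
Z_{e,\eps}=Z^*(A_\eps)\subseteq P_e,\qquad Z_{f,\eps}=Z(A_\eps)\subseteq P_f.
\]

\begin{lemma}[cf.\ {\cite[\S3]{GB}}]\label{L.cover}
Assume \eqref{d.setup} and \eqref{d.min}, and let $G$ be the graph of a splitting of $A$. Then $\lt(B)+\lt(C)=\sum_{v\in V(G)}d_v$. For each vertex $v$, the set $P_v$ is a projective space of rank $d_v\geq1$ and order $q_v$, and is the union of the sets $Z_{v,\eps}$ as $\eps$ runs over the edges at $v$.
\end{lemma}

\begin{proof}
The $d_v$ are finite by Lemma~\ref{L.rank}, and positive since the $A_\eps$ contain nonzero maps. Any nonzero subbimodule of $A$ contains a simple one. By the definition of a splitting, this has nonzero projection to only one $A_\eps$, and so lies in it.

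Let $e$ be any minimal central idempotent of $S$ with $eB\neq0$, and let $H\in P^*(eB)$. By \eqref{d.min}, $\ann(H\oplus(1-e)B)$ is nonzero, so it contains a nonzero element $a$ of some $A_\eps$. As $a$ kills $(1-e)B$, the right end of $\eps$ must be $e$. Thus $e$ is a vertex, and $H\in Z_{e,\eps}$.

Likewise, if $f$ is a minimal central idempotent of $T$ and $L\in P(fC)$, then $(L:B)$ contains a nonzero element of some $A_\eps$. Its image lies in $fC$, so the left end of $\eps$ is $f$, and $L\in Z_{f,\eps}$.

This proves the covering statement. It also shows that every nonzero summand $eB$ or $fC$ belongs to a vertex, which gives the formula for the lengths.
\end{proof}

We next need a measure of the size of the sets $Z_{v,\eps}$, for which we can prove an upper bound along each edge and a lower bound at each vertex.

\begin{definition}\label{D.weight}
Let $Z$ be a subset of a projective space of order $q$. Its \emph{weight} $w(Z)$ is the least integer $w\geq0$ such that

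\textup{(a)} if $q=\infty$, the set $Z$ is a finite union of sets of rank $\leq w+1$;

\textup{(b)} if $q$ is finite, $\card Z\leq1+g(w)$, where $g(w)=q^2+q^3+\dots+q^{w+1}$ and $g(0)=0$.
\end{definition}

If $q$ is finite and $w(Z)=n\geq1$, then
\begin{equation}\label{d.large}
\card Z\ \geq\ 2+g(n-1)\ =\ [n]_q+q^n-q+1\ \geq\ [n]_q+2^n-1.
\end{equation}
So by \eqref{d.finite}, either $w(Z)=0$ or $\rk Z>w(Z)$. For $q=\infty$ the same is immediate from the definition.

\begin{lemma}\label{L.edge}
In the situation of Lemma~\ref{L.cover}, let $\eps$ be an edge joining $f$ to $e$. Then
\begin{equation}\label{d.edge}
w(Z_{e,\eps})+w(Z_{f,\eps})\ \leq\ \ell_\eps-1,
\end{equation}
except possibly when $\ell_\eps=\card Z_{e,\eps}=\card Z_{f,\eps}=2$.
\end{lemma}

\begin{proof}
By the preceding remark, $m=w(Z_{e,\eps})$ and $n=w(Z_{f,\eps})$ satisfy \eqref{d.mn} for $A_\eps$. Suppose \eqref{d.edge} fails, so that $\ell_\eps\leq m+n$. Then Proposition~\ref{P.key} applies, and $m,n\geq1$.

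If $q_f$ were infinite, part (i) of that proposition would give $w(Z_{f,\eps})\leq n-1$. So $q_f$ is finite, and likewise $q_e$. The proposition and \eqref{d.large} now give
\begin{align*}
[n]_{q_f}+2^n-1\ &\leq\ \card Z_{f,\eps}\ \leq\ [n]_{q_f}+m,\\
[m]_{q_e}+2^m-1\ &\leq\ \card Z_{e,\eps}\ \leq\ [m]_{q_e}+n.
\end{align*}
Hence $m\geq2^n-1\geq n\geq2^m-1$, which forces $m=n=1$. The displayed inequalities then say that both sets have two points. Finally $\ell_\eps\leq m+n=2$, and $\ell_\eps\geq2$ by Lemma~\ref{L.rank}.
\end{proof}

To state the bound at a vertex $v$, we compare $\deg(v)$ with the sizes of the projective spaces of order $q_v$. If $q_v$ is finite, define integers $\delta_v\geq0$ and $\gamma_v\geq1$ by
\begin{equation}\label{d.delta}
[\delta_v+1]_{q_v}\ \leq\ \deg(v)\ <\ [\delta_v+2]_{q_v},\qquad
\gamma_v=[\delta_v+2]_{q_v}-\deg(v).
\end{equation}
If $q_v=\infty$, put $\delta_v=0$ and $\gamma_v=\infty$. Thus one point from each edge at $v$ is enough to fill a space of rank $\delta_v+1$, and falls $\gamma_v$ points short of filling the next larger space.

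\begin{lemma}\label{L.vertex}
In the situation of Lemma~\ref{L.cover}, let $v$ be a vertex. Suppose we single out $x\geq0$ of the edges at $v$, each having $\card Z_{v,\eps}=2$, and let $W$ be the sum of $w(Z_{v,\eps})$ over the other edges at $v$. Then
\[
d_v-1\ \leq\
\begin{cases}
W+\delta_v&\text{if }x<\gamma_v,\\
W+\delta_v+1&\text{if }x\geq\gamma_v.
\end{cases}
\]
\end{lemma}

\begin{proof}
We drop the subscript $v$, and put $N=\deg(v)$. If $q=\infty$, then $P$ is a finite union of sets of rank $\leq W+1$, since single points have rank $1$. So $d\leq W+1$ by \eqref{d.infinite}.

Let $q$ be finite. We have $g(w+w')=g(w)+q^wg(w')\geq g(w)+g(w')$. So counting the points in the $N$ sets that cover $P$ gives
\[
[d]_q\ \leq\ N+x+g(W).
\]
On the other hand,
\[
[W+\delta+2]_q\ =\ [\delta+2]_q+q^\delta g(W)\ \geq\ N+\gamma+g(W).
\]
Hence $d\geq W+\delta+2$ implies $x\geq\gamma$, proving the first case. If we had $d\geq W+\delta+3$, the same comparison would give
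$x\geq\gamma+q^{W+\delta+2}>[\delta+2]_q>N$,
which is impossible. This proves the second case.
\end{proof}

\section{The bound over an arbitrary left Artin ring}\label{S.main}

In Lemma~\ref{L.vertex}, a vertex gains one unit if it meets enough of the exceptional edges of Lemma~\ref{L.edge}. Each such edge uses an extra unit of $\lt(A)$. A net gain therefore requires a configuration with more vertices than edges, and this leads to the following definition.

\begin{definition}\label{D.kappa}
A subtree $K$ of $G$ \textup{(}not necessarily an induced subgraph\textup{)} is \emph{saturated} if each vertex $v$ of $K$ lies on at least $\gamma_v$ edges of $K$. Let $\tau(G)$ be the greatest number of pairwise vertex-disjoint saturated subtrees of $G$, and put
\[
\kappa(G)\ =\ \tau(G)+\sum_{v\in V(G)}\delta_v,
\]
where $\delta_v$ and $\gamma_v$ are as in \eqref{d.delta}.
\end{definition}

\begin{proposition}\label{P.main}
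Assume \eqref{d.setup} and \eqref{d.min}, and let $G$ be the graph of any splitting of $A$. Then
\[
\lt(B)+\lt(C)\ \leq\ \lt(A)+\chi(G)+\kappa(G).
\]
\end{proposition}

\begin{proof}
Let $F$ be the subgraph of $G$ consisting of all the vertices, together with those edges for which \eqref{d.edge} fails. For each vertex $v$, let $W_v$ be the sum of $w(Z_{v,\eps})$ over the edges at $v$ that are not in $F$. By Lemma~\ref{L.edge}, each edge of $F$ has $\ell_\eps-1=1$. Summing \eqref{d.edge} over the remaining edges thus gives
\begin{equation}\label{d.sumW}
\sum_vW_v\ \leq\ \lt(A)-\card E(G)-\card E(F).
\end{equation}

Let $U$ be the set of vertices $v$ lying on at least $\gamma_v$ edges of $F$. By Lemma~\ref{L.edge} we may apply Lemma~\ref{L.vertex} at each vertex, singling out the edges of $F$. Summing the results, and using Lemma~\ref{L.cover} and \eqref{d.sumW}, we get
\begin{align*}
\lt(B)+\lt(C)\ &\leq\ \card V(G)+\sum_vW_v+\sum_v\delta_v+\card U\\
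&\leq\ \lt(A)+\chi(G)+\sum_v\delta_v+\bigl(\card U-\card E(F)\bigr).
\end{align*}

It remains to show that $\card U-\card E(F)\leq\tau(G)$. A connected component $K$ of $F$ contributes $\card(U\cap V(K))-\card E(K)$ to the left side. Since $K$ is connected, $\card E(K)\geq\card V(K)-1$. So the contribution is at most $1$, and equals $1$ only if $K$ is a tree with all its vertices in $U$. Such a $K$ is saturated. Distinct components being disjoint, there are at most $\tau(G)$ of these.
\end{proof}

With Lemma~\ref{L.translate}, this gives our main result.

\begin{theorem}\label{T.main}
Let $R$ be any nonzero left Artinian ring. Let $G$ be Bergman's graph of $\soc(R)$, or more generally the graph of any splitting of $\soc(R)$ as a bimodule over $R/J$. Then every minimal faithful left $R$-module $M$ satisfies
\begin{equation}\label{d.main}
\lt(M/JM)+\lt(\soc(M))\ \leq\ \lt(\soc(R))+\chi(G)+\kappa(G).
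\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{L.translate}, $A=\soc(R)$, $B=M/JM$ and $C=\soc(M)$ satisfy \eqref{d.setup} and \eqref{d.min}. Now apply Proposition~\ref{P.main}.
\end{proof}

\begin{corollary}\label{C.main}
In Theorem~\ref{T.main}, suppose $\deg(v)\leq q_v$ for all $v$, with equality for at most one vertex in each connected component of $G$. Then \eqref{d.Bergman} holds.

In particular, \eqref{d.Bergman} holds for every left Artinian ring with no finite simple modules, and so for every finite-dimensional algebra over an infinite field.
\end{corollary}

\begin{proof}
The hypothesis gives $\delta_v=0$ for all $v$, and $\gamma_v=q_v+1-\deg(v)$ when $q_v$ is finite. Since every $\gamma_v$ is $\geq1$, a saturated tree has an edge, and hence at least two leaves. Each leaf $v$ has $\gamma_v=1$, that is, $\deg(v)=q_v$. So there are no saturated trees, and $\kappa(G)=0$. If $R$ has no finite simple modules, then all the $q_v$ are infinite, and the hypothesis holds.
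\end{proof}

\section{Examples and remarks}\label{S.examples}

\subsection{Equality for every graph}\label{SS.sharp}
We shall build examples as systems \eqref{d.setup}, and turn them into rings and modules as follows.

\begin{lemma}\label{L.triangular}
Assume \eqref{d.setup} and \eqref{d.min}. Suppose that $A$ is semisimple as a bimodule, has finite length as a left $T$-module, and is faithful over each of $T$ and $S$. Let
\[
R=\begin{pmatrix}T&A\\0&S\end{pmatrix},\qquad M=\begin{pmatrix}C\\B\end{pmatrix}.
\]
Then $R$ is left Artinian with $J=\soc(R)=A$, and $M$ is minimal faithful, with $M/JM\cong B$ and $\soc(M)=C$.
\end{lemma}

\begin{proof}
The ring $R$ has finite length as a left module over its subring $T\times S$, so it is left Artinian. The ideal $A$ has square zero and semisimple factor ring, so $J=A$. It is a sum of minimal ideals, so $A\subseteq\soc(R)$. An element of $\soc(R)$ annihilates $J$ on both sides, so its diagonal entries vanish by the faithfulness assumptions. Thus $\soc(R)=A$. Since nonzero elements of $A$ act nontrivially on $M$, that module is faithful.

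By \eqref{d.min}, the submodule $JM=AB$ of $C$ contains every simple submodule of $C$, so it is $C$. Also $\soc(M)=C\oplus X$, where $X$ is the submodule $\{b\in B\mid Ab=0\}$. If $X$ were nonzero, some $H\in P^*(B)$ would have $H+X=B$. Then $\ann(H)=0$, contrary to \eqref{d.min}. So $\soc(M)=C$.

The system attached to $M$ by Lemma~\ref{L.translate} is therefore the given one, with $T\times S$ acting through its two projections. By that lemma, $M$ is minimal faithful.
\end{proof}

The next construction extends the examples of \cite[\S5.1]{GB}, in which $G$ is a star and each edge supplies one point of the space at its center.

\begin{theorem}\label{T.sharp}
Let $G$ be a finite nonempty bipartite graph with no isolated vertices, given with a division ring $D_v$ at each vertex. Suppose given, for each edge $\eps$ joining a left vertex $f$ to a right vertex $e$, a simple $(D_f,D_e)$-bimodule $I_\eps$ which is finite-dimensional over $D_f$, with distinct parallel edges receiving nonisomorphic bimodules.

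Then there exist a left Artinian ring $R$ with $J^2=0$, a splitting of $\soc(R)$ with graph $G$ and division rings $D_v$, and a minimal faithful $R$-module $M$ for which equality holds in \eqref{d.main}.
\end{theorem}

\begin{proof}
Let $F$ be a union of $\tau(G)$ disjoint saturated subtrees of $G$. Put $d_v=\delta_v+2$ if $v\in V(F)$, and $d_v=\delta_v+1$ otherwise. With $e$ running over the right vertices and $f$ over the left vertices, let
\[
S=\prod_eD_e,\qquad T=\prod_fD_f,\qquad B=\bigoplus_eD_e^{\,d_e},\qquad C=\bigoplus_fD_f^{\,d_f}.
\]
As before, write $P_e=P^*(eB)$ and $P_f=P(fC)$.

We claim that each $P_v$ can be covered by subsets $Y_{v,\eps}$, one for each edge at $v$, having two points if $\eps\in E(F)$ and one point otherwise. If $v\notin V(F)$, then $P_v$ has one point when $q_v=\infty$, and $[\delta_v+1]_{q_v}\leq\deg(v)$ points otherwise. If $v\in V(F)$, then $q_v$ is finite, $P_v$ has $[\delta_v+2]_{q_v}=\deg(v)+\gamma_v\geq3$ points, and at least $\gamma_v$ of the edges at $v$ lie in $F$. In both cases the claim follows.

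Now let $\eps$ join $f$ to $e$, and let $H\in P_e$ and $L\in P_f$. Choose an $S$-linear surjection $\beta:B\to D_e$ with kernel $H\oplus(1-e)B$, a nonzero $c\in L$, and a nonzero left $D_f$-linear map $\lambda:I_\eps\to D_f$. Sending $y\in I_\eps$ to the map
\[
b\ \longmapsto\ \lambda(y\,\beta(b))\,c
\]
gives a nonzero homomorphism of $(T,S)$-bimodules $I_\eps\to\Hom_{\mathbb Z}(B,C)$. Its image $I_\eps(H,L)$ is a copy of $I_\eps$ which kills $H\oplus(1-e)B$ and carries $B$ into $L$.

If $Y_{e,\eps}=\{H\}$ and $Y_{f,\eps}=\{L\}$, put $A_\eps=I_\eps(H,L)$. If $Y_{e,\eps}=\{H_1,H_2\}$ and $Y_{f,\eps}=\{L_1,L_2\}$, put $A_\eps=I_\eps(H_1,L_1)+I_\eps(H_2,L_2)$; this sum is direct because $L_1\cap L_2=0$. The $I_\eps$ are pairwise nonisomorphic as $(T,S)$-bimodules, so $A=\sum_\eps A_\eps$ is a direct sum, and a splitting with graph $G$.

Every maximal submodule of $B$ has the form $H\oplus(1-e)B$, and every simple submodule of $C$ lies in some $fC$. So \eqref{d.min} holds by the choice of the sets $Y_{v,\eps}$. As $G$ has no isolated vertices, $A$ is faithful over $T$ and over $S$, and Lemma~\ref{L.triangular} supplies $R$ and $M$.

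Finally, $\lt(A)=\card E(G)+\card E(F)$, while $\card V(F)=\card E(F)+\tau(G)$. Hence
\[
\sum_vd_v\ =\ \card V(G)+\sum_v\delta_v+\card V(F)\ =\ \lt(A)+\chi(G)+\kappa(G).\qedhere
\]
\end{proof}

If $G$ has no multiple edges, we may take every $D_v$ and every $I_\eps$ to be one field $k$. Then $R$ is a finite-dimensional $k$-algebra having $G$ as its Bergman graph.

Bimodules $I_\eps$ as in the theorem also exist whenever $G$ and the $D_v$ come from a splitting of the socle of some left Artinian ring. To see this, fix a primitive idempotent $v'$ under each vertex $v$, choose a simple subbimodule $X_\eps\subseteq A_\eps$, and put $I_\eps=f'X_\eps e'$. The required properties follow by Morita equivalence. So \emph{for every graph that occurs in Theorem~\ref{T.main}, the constant $\chi(G)+\kappa(G)$ is the least possible}. In particular, \eqref{d.Bergman} holds for all rings and modules with a given graph $G$ if and only if $\kappa(G)=0$.

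\subsection{The threshold for finite fields}\label{SS.threshold}
Let $k$ have $q$ elements, and take all $D_v=k$. For a star with $[d]_q$ edges we have $\kappa(G)=d-1$, and the examples of \cite[\S5.1]{GB} attain \eqref{d.main}. The first of these to violate \eqref{d.Bergman} has a vertex of degree $q+1$.

The term $\tau(G)$ produces a failure one step earlier. Let $G$ consist of an edge $\eps$, with $q-1$ leaves attached to each of its ends. Then $\chi(G)=1$ and all $\delta_v$ are $0$, but $\eps$ is a saturated tree. In the construction above, $A_\eps$ becomes the space of diagonal $2\times2$ matrices over $k$. This accounts for two of the $q+1$ points at each end of $\eps$, and the edges to the leaves account for the rest. We get
\[
\lt(M/JM)=\lt(\soc(M))=q+1,\qquad\lt(\soc(R))=2q,
\]
contrary to \eqref{d.Bergman}.

This bears on a suggestion in \cite{GB}. For split algebras over a finite field $k$, \cite[Proposition~10]{GB} yields \eqref{d.Bergman} provided that, for each side of $G$, $\card(k)$ is at least the largest degree on that side times the largest $d_v$ on the other. In \cite[\S5.5]{GB} it is suggested that the second factor might be omitted. Our example, whose largest degree is $\card(k)$, shows that this is not quite so. By Corollary~\ref{C.main}, the suggestion becomes correct if the inequality is made strict.

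\subsection{Finer splittings}\label{SS.finer}
Since $\soc(R)$ is a semisimple bimodule, its homogeneous components form a splitting, whose graph has one edge for each isomorphism class of minimal ideals. Over a split algebra this is Bergman's graph, but in general it may have more edges, and so smaller Euler characteristic.

For example, let $R$ be local, with minimal ideals falling into $h$ isomorphism classes as bimodules. The graph then has two vertices and $h$ edges. If $\card(R/J)>h$, Corollary~\ref{C.main} sharpens Theorem~\ref{T.local} to
\[
\lt(M/JM)+\lt(\soc(M))\ \leq\ \lt(\soc(R))+2-h.
\]

\section{Multiplicities of the individual simple modules}\label{S.mult}

For a minimal faithful module $M$, the numbers $d_v$ are the multiplicities of the simple modules in $M/JM$ and $\soc(M)$. Inequality \eqref{d.Bergman} can be written $\sum_v(d_v-1)\leq\sum_\eps(\ell_\eps-1)$. We show here that under the degree condition it holds edge by edge, once each vertex has been charged to a suitable edge. The device of choosing an edge for each vertex comes from the ``marked edges'' in the proof of \cite[Proposition~10]{GB}.

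\begin{theorem}\label{T.mult}
In the situation of Theorem~\ref{T.main}, suppose $\deg(v)<q_v$ for all $v$. Then one can choose for each vertex $v$ an edge $\varphi(v)$ at $v$, in such a way that
\begin{equation}\label{d.assign}
\sum_{v:\ \varphi(v)=\eps}(d_v-1)\ \leq\ \ell_\eps-1\qquad\text{for every edge }\eps.
\end{equation}
\end{theorem}

\begin{proof}
Put $r_v=d_v-1$, and let $\eps$ be an edge at $v$. If $q_v=\infty$, call $\eps$ \emph{heavy at $v$} if $Z_{v,\eps}$ is not a finite union of sets of rank $\leq r_v$. If $q_v$ is finite, call it heavy at $v$ if $\card Z_{v,\eps}\geq[r_v]_{q_v}+r_v$. In either case heaviness implies that $r_v=0$ or $\rk Z_{v,\eps}>r_v$. By Lemma~\ref{L.rank} it therefore implies $r_v\leq\ell_\eps-1$.

Call $\eps$ \emph{crowded} if it is heavy at both its ends $u$ and $v$, and $\ell_\eps\leq r_u+r_v$. For such an edge, Proposition~\ref{P.key} shows that $r_u,r_v\geq1$, that $q_u$ and $q_v$ are finite, and that
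\[
[r_v]_{q_v}+r_v\ \leq\ \card Z_{v,\eps}\ \leq\ [r_v]_{q_v}+r_u.
\]
The same holds with $u$ and $v$ interchanged. So $r_u=r_v$, and
\begin{equation}\label{d.crowded}
\card Z_{v,\eps}=[r_v]_{q_v}+r_v\qquad\text{at each end $v$ of a crowded edge $\eps$.}
\end{equation}

Let $U$ be the set of vertices $v$ such that every edge heavy at $v$ is crowded. We claim that each $v\in U$ lies on at least two crowded edges.

If $q_v=\infty$, then by Lemma~\ref{L.cover} and \eqref{d.infinite} some edge is heavy at $v$. If $q_v$ is finite and $r_v=0$, every edge at $v$ is heavy there. In neither case can an edge at $v$ be crowded. So for $v\in U$, the order $q=q_v$ is finite and $r=r_v$ is positive. If the claim failed for $v$, at most one edge would be heavy at $v$, and it would satisfy \eqref{d.crowded}. Since $\deg(v)\leq q-1$, counting the points of $P_v$ would give
\[
q\,[r]_q+1\ =\ [r+1]_q\ \leq\ (q-1)([r]_q+r-1)+1.
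\]
This says that $[r]_q\leq(q-1)(r-1)$, whereas $[r]_q\geq1+q(r-1)$. The claim follows.

As an edge has only two ends, any $j$ vertices of $U$ together meet at least $j$ crowded edges. This is the condition of Hall's marriage theorem \cite{PH}, so we can choose distinct crowded edges $\varphi(v)$ at the vertices $v\in U$. For $v\notin U$, let $\varphi(v)$ be any uncrowded edge heavy at $v$.

An edge chosen by neither end satisfies \eqref{d.assign} trivially, and one chosen by just one end satisfies it by the first paragraph. An edge chosen by both ends $u$ and $v$ is heavy at both and is not crowded, so $r_u+r_v\leq\ell_\eps-1$.
\end{proof}

The image of $\varphi$ has at most $\card V(G)$ edges. So when $\chi(G)<0$, summing \eqref{d.assign} over a set of $\card V(G)$ edges containing that image shows that $\sum_vd_v$ is at most the sum of the $\card V(G)$ largest of the $\ell_\eps$. Thus the refinement \cite[Corollary~12]{GB} of \eqref{d.Bergman} also holds for every left Artinian ring satisfying the degree condition.

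Recall that a finite-dimensional $k$-algebra $R$ is \emph{split} if $R/J$ is a product of full matrix algebras over $k$. For such algebras there is only one further constraint on the multiplicities.

\begin{corollary}\label{C.classify}
Let $k$ be a field, and $G$ a finite nonempty bipartite graph without multiple edges or isolated vertices, all of whose degrees are $<\card(k)$. For families of positive integers $(d_v)$ and $(\ell_\eps)$, the following are equivalent.

\textup{(a)} They arise from a minimal faithful module over a split finite-dimensional $k$-algebra whose Bergman graph is $G$.

\textup{(b)} We have $\ell_\eps\leq d_ed_f$ for each edge $\eps$ with ends $e$ and $f$, and \eqref{d.assign} holds for some choice of an edge $\varphi(v)$ at each vertex $v$.
\end{corollary}

\begin{proof}
Assume (a). Theorem~\ref{T.mult} gives $\varphi$. If $e'$ and $f'$ are primitive idempotents under $e$ and $f$, then $f'Ae'$ has $k$-dimension $\ell_\eps$, and embeds in $\Hom_k(e'B,f'C)$, which has dimension $d_ed_f$.

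Assume (b). Put $S=\prod_ek$, $T=\prod_fk$, $B=\bigoplus_ek^{d_e}$ and $C=\bigoplus_fk^{d_f}$. For $\eps$ joining $f$ to $e$, let $A_\eps\subseteq\Hom_k(k^{d_e},k^{d_f})$ be spanned by $\ell_\eps$ matrix units, including the whole first row if $\varphi(e)=\eps$, and the whole first column if $\varphi(f)=\eps$. The number of units so prescribed is $0$, $d_e$, $d_f$ or $d_e+d_f-1$ according to the case, so (b) makes this possible.

A whole row contains a nonzero map killing any given hyperplane of $k^{d_e}$, and a whole column contains a map onto any given line of $k^{d_f}$. Hence $A=\bigoplus_\eps A_\eps$ satisfies \eqref{d.min}, and Lemma~\ref{L.triangular} gives (a).
\end{proof}

The example of \S\ref{SS.threshold} shows that Theorem~\ref{T.mult} fails if its hypothesis is weakened to $\deg(v)\leq q_v$. Without any degree condition, Theorems~\ref{T.main} and~\ref{T.sharp} determine the largest value of $\sum_vd_v-\sum_\eps\ell_\eps$, but we do not know the answer to the following finer question.

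\begin{question}
Which families $(d_v)$ and $(\ell_\eps)$ satisfy condition \textup{(a)} of Corollary~\ref{C.classify} when $k$ is finite and the degrees of $G$ are unrestricted?
\end{question}

\end{document}
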